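\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[T1]{fontenc}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\newtheorem{warn}[equation]{Warning}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\k}{\Bbbk}
\renewcommand{\a}{\mathfrak{a}}

\numberwithin{equation}{section}

\begin{document}

\title[Hochschild cohomology and adic completion]{An elementary proof that Hochschild cohomology commutes with adic completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a flat commutative $\k$-algebra whose enveloping algebra is noetherian. A theorem of Shaul identifies the adic completion of the Hochschild cohomology of $A$ with the Hochschild cohomology of $\widehat{A}$. We give a short proof that uses only free resolutions and successive approximation. The point is that the kernel of the multiplication map $\widehat{A}\otimes_A\widehat{A}\to\widehat{A}$ is flat over $A$ and vanishes modulo the ideal, so that all its Ext modules into a complete bimodule are zero. The proof also weakens the hypotheses in the case of classical Hochschild cohomology.
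\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

Throughout, a ring means a commutative ring with $1$.

\setcounter{section}{-1}
\section{Introduction}

The Hochschild cohomology of a $\k$-algebra $A$ is defined over its enveloping algebra $A^{\e}:=A\otimes_{\k}A$, and this ring behaves badly when $A$ is replaced by an adic completion $\widehat{A}$. Already for $A=\mathbb{Q}[t]$ and $\widehat{A}=\mathbb{Q}[[t]]$, the ring $\widehat{A}\otimes_{\mathbb{Q}}\widehat{A}$ is not noetherian. Nevertheless, Shaul \cite[Theorem 4.13]{Sh1} proved that Hochschild cohomology commutes with completion.

Shaul's proof compares both $A^{\e}$ and $\widehat{A}^{\e}:=\widehat{A}\otimes_{\k}\widehat{A}$ with their common completion. This requires a theory of derived completion over non-noetherian rings, built on weakly proregular ideals, telescope complexes and DG-algebra resolutions. Later work has made these methods more general. The sequel \cite{Sh2} develops derived completion of commutative DG-rings. Pol and Williamson \cite{PW} determine when a ring map induces an equivalence between categories of derived complete complexes, for weakly proregular ideals. Gao \cite{Ga} compares Hochschild cochains before and after completion in the setting of solid modules.

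Our purpose is to prove Shaul's theorem with none of this machinery. We compare $A^{\e}$ with $\widehat{A}^{\e}$ directly. The map between them is flat, and base change along it takes the bimodule $A$ to $\widehat{A}\otimes_A\widehat{A}$. So all that is needed is to discard the kernel $K$ of the multiplication map $\widehat{A}\otimes_A\widehat{A}\to\widehat{A}$. For this we let the ideal $\a$ act \emph{on one side only}. As a one-sided module $K$ is a direct summand, which makes it evident that $K$ is flat over $A$ and that $K=\a K$. A successive approximation then shows that all Ext modules from $K$ to a complete bimodule vanish.

The paper is arranged as follows. Section \ref{section:review} fixes notation and lists the three textbook facts that we use. Section \ref{section:base} contains the approximation lemma, and deduces from it the following statement, which has no finiteness hypotheses (see Theorem \ref{thm:base}).

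\begin{thm}
Let $\k\to A\to B$ be flat ring maps, and let $\a\subseteq A$ be an ideal such that $A/\a\to B/\a B$ is bijective. If $N$ is a $B^{\e}$-module which is $\a$-adically complete for the left action, then for all $n\ge 0$,
\[
\Ext^n_{B^{\e}}(B,N)\cong\Ext^n_{A^{\e}}(A,N).
\]
\end{thm}

In Section \ref{section:main} we take $B=\widehat{A}$ and obtain the main result, Theorem \ref{thm:main}. Here $\Lambda_{\a}$ denotes $\a$-adic completion, $\widehat{A}=\Lambda_{\a}(A)$, and $\widehat{M}$ is the completion of $M$ at the ideal of $A^{\e}$ generated by $\a\otimes1$ and $1\otimes\a$.

\begin{thm}\label{thm:intro}
Let $A$ be a flat $\k$-algebra with $A^{\e}$ noetherian, let $\a\subseteq A$ be an ideal, and let $M$ be a finitely generated $A^{\e}$-module. For every $n\ge0$ there is an $\widehat{A}$-linear isomorphism, functorial in $M$,
\[
\Lambda_{\a}\bigl(\Ext^n_{A^{\e}}(A,M)\bigr)\cong\Ext^n_{\widehat{A}^{\e}}(\widehat{A},\widehat{M}).
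\]
If $A$ is projective over $\k$ and the map $\k\to A/\a$ factors through a field, then there is also such an isomorphism
\[
\Lambda_{\a}\bigl(\HH^n(A/\k,M)\bigr)\cong\HH^n(\widehat{A}/\k,\widehat{M}).
\]
\end{thm}

In \cite[Theorem 4.13]{Sh1} the first isomorphism is proved under the same hypotheses. The second is proved there in two cases: (1) $\k$ is a field; (2) $A$ is projective over $\k$, $\a$ is maximal, and $M$ is a finitely generated $A$-module. In both cases our hypothesis holds, the field being $\k$ in the first and $A/\a$ in the second. Thus Theorem \ref{thm:intro} contains the whole of that theorem. We neither use nor reprove the other results of \cite{Sh1}.

The individual tools have precedents. Lemma \ref{lem:vanish} is a variant of vanishing theorems of Buchweitz and Flenner \cite[Theorem 2.3]{BF}, Schenzel \cite[Theorem 3.1 and Section 4]{Sc} and Positselski \cite[Section 9]{Po1}, \cite{Po2}. Its limit step is the countable case of the dual Eklof lemma \cite[Proposition 18]{ET}. Applying such a result to the terms of the bar resolution is the idea of \cite[Proposition 3.1]{BF}. Comparing $B\otimes_AB$ with $B$ is familiar from \'etale descent for Hochschild homology \cite{WG}, and the one-sided splitting of the multiplication map of a completion is used, for other purposes, in \cite{Po3}. What we add is that a single vanishing lemma, applied to $K$ and to the bar resolution, gives all of Shaul's theorem.

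\begin{warn}
Whenever a bimodule $X$ is treated as a module over $A$, the action is the left one, through $a\mapsto a\otimes1$. In particular, $\a X$ stands for $(\a\otimes1)X$.
\end{warn}

\section{Preliminaries on completion, resolutions and Hochschild cohomology}\label{section:review}

\subsection{Completion}

For an ideal $I$ of a ring $R$ and an $R$-module $M$, we write $\Lambda_I(M):=\varprojlim_t M/I^tM$. The first fact we need is \cite[Propositions 10.12, 10.14, 10.15]{AM}:

\begin{enumerate}
\item[(F1)] If $R$ is noetherian, then $\Lambda_I$ is exact on finitely generated $R$-modules, the ring $\widehat{R}=\Lambda_I(R)$ is flat over $R$, and $R/I^t\to\widehat{R}/I^t\widehat{R}$ is bijective for all $t$.
\end{enumerate}

The following form of completeness is the convenient one for us.

\begin{dfn}
Let $A\to S$ be a ring map and $\a\subseteq A$ an ideal. A \emph{complete $\a$-filtration} of an $S$-module $N$ is a chain of $S$-submodules $N=N_0\supseteq N_1\supseteq\cdots$ such that $\a N_t\subseteq N_{t+1}$ for all $t$, and $N\to\varprojlim_t N/N_t$ is bijective.
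\end{dfn}

For example, if $N$ is $\a$-adically complete, one can take $N_t=\a^tN$.

\subsection{Resolutions}

Let $C\to X$ be a left resolution of a module $X$ over a ring $R$. The other two facts say that Tor and Ext may be computed with acyclic resolutions; see \cite[Sections 2.4 and 3.2]{We}.

\begin{enumerate}
\item[(F2)] If $X$ and all the $C_p$ are flat, then $C/IC$ is a resolution of $X/IX$ for every ideal $I\subseteq R$. Indeed, its homology is $\operatorname{Tor}^R_*(R/I,X)$.
\item[(F3)] If $N$ is an $R$-module with $\Ext^q_R(C_p,N)=0$ for all $p\ge0$ and $q>0$, then the natural map $H^n\Hom_R(C,N)\to\Ext^n_R(X,N)$ is bijective for all $n$.
\end{enumerate}

\subsection{Hochschild cohomology}

The bar resolution $\mathcal{B}\to B$ of a $\k$-algebra $B$ is a resolution over $B^{\e}$ with terms
\[
\mathcal{B}_p\cong B^{\e}\otimes_{\k}B^{\otimes p},
\]
the tensor power being taken over $\k$. For a $B^{\e}$-module $N$ one sets
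\[
\HH^n(B/\k,N):=H^n\Hom_{B^{\e}}(\mathcal{B},N).
\]
If $B$ is projective over $\k$, then each $\mathcal{B}_p$ is projective over $B^{\e}$, so $\HH^n(B/\k,N)\cong\Ext^n_{B^{\e}}(B,N)$. If $B$ is only flat over $\k$, then each $\mathcal{B}_p$ is flat over $B^{\e}$.

\section{Vanishing of Ext and flat base change}\label{section:base}

No ring in this section is assumed to be noetherian.

\begin{lem}\label{lem:vanish}
Let $A\to S$ be a flat ring map, let $\a\subseteq A$ be an ideal, and put $\overline{S}:=S/\a S$. Let $X$ be an $S$-module which is flat over $A$, and let $N$ be an $S$-module with a complete $\a$-filtration.
\begin{enumerate}
\item If $X/\a X=0$, then $\Ext^n_S(X,N)=0$ for all $n\ge0$.
\item If $X/\a X$ is free over $\overline{S}$, then $\Ext^n_S(X,N)=0$ for all $n\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $n$ in the stated range. Let $(F,d)$ be a free resolution of $X$ over $S$, with $F_{-1}=0$. Its terms are flat over $A$, so by (F2), $F/\a F$ is a free resolution of $X/\a X$ over $\overline{S}$. Hence for every $\overline{S}$-module $V$,
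\begin{equation}\label{eqn:graded}
H^n\Hom_S(F,V)=\Ext^n_{\overline{S}}(X/\a X,V)=0.
\end{equation}

Let $f_0:F_n\to N=N_0$ be a cocycle. Suppose that a cocycle $f_t:F_n\to N_t$ has been constructed. By (\ref{eqn:graded}) for $V=N_t/N_{t+1}$, its reduction modulo $N_{t+1}$ is a coboundary. As $F_{n-1}$ is free, there is therefore an $S$-linear map $g_t:F_{n-1}\to N_t$ such that the cocycle
\[
f_{t+1}:=f_t-g_td
\]
takes values in $N_{t+1}$. By completeness, $g:=\sum_{t\ge0}g_t$ is a well-defined $S$-linear map $F_{n-1}\to N$. The map $f_0-gd$ takes values in $\bigcap_tN_t=0$, so $f_0$ is a coboundary.
\end{proof}

The two parts of the lemma give the two parts of the next theorem.

\begin{thm}\label{thm:base}
Let $\k\to A\to B$ be flat ring maps, and let $\a\subseteq A$ be an ideal such that $A/\a\to B/\a B$ is bijective. Let $N$ be a $B^{\e}$-module with a complete $\a$-filtration, and let $n\ge0$.
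\begin{enumerate}
\item There is a $B^{\e}$-linear isomorphism, functorial in $N$,
\[
\Ext^n_{B^{\e}}(B,N)\cong\Ext^n_{A^{\e}}(A,N).
\]
\item If $\k\to A/\a$ factors through a field, then the natural map
\[
\HH^n(B/\k,N)\to\Ext^n_{B^{\e}}(B,N)
\]
is bijective.
\end{enumerate}
\end{thm}

\begin{proof}
Since $B$ is flat over $\k$, the composite $A\to B\to B^{\e}$ is flat. So Lemma \ref{lem:vanish} applies with $S:=B^{\e}$.

(1) The multiplication map gives an exact sequence of $S$-modules
\[
0\to K\to B\otimes_AB\to B\to0.
\]
The map $b\mapsto b\otimes1$ splits it over $A$. Thus $K$ is a direct summand of the flat $A$-module $B\otimes_AB$, and so it is flat. Modulo $\a$, the splitting becomes
\[
B/\a B\to(B/\a B)\otimes_{A/\a}(B/\a B),
\]
which is bijective because $B/\a B=A/\a$. So $K/\a K=0$. By Lemma \ref{lem:vanish}(1), $\Ext^q_S(K,N)=0$ for all $q\ge0$, and the long exact sequence gives
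\[
\Ext^n_S(B,N)\cong\Ext^n_S(B\otimes_AB,N).
\]
Now let $P\to A$ be a free resolution over $A^{\e}$. The functor $S\otimes_{A^{\e}}-\cong B\otimes_A-\otimes_AB$ is exact, so $S\otimes_{A^{\e}}P$ is a free resolution of $B\otimes_AB$ over $S$. Therefore
\[
\Ext^n_S(B\otimes_AB,N)\cong H^n\Hom_{A^{\e}}(P,N)=\Ext^n_{A^{\e}}(A,N).
\]
All these maps are natural in $N$, and in particular $S$-linear.

(2) Let $\k\to L\to A/\a$ be a factorization through a field. Then $\overline{S}=S/\a S$ is an $L$-algebra. Each term $\mathcal{B}_p$ of the bar resolution of $B$ is flat over $S$, hence over $A$, and
\[
\mathcal{B}_p/\a\mathcal{B}_p\cong\overline{S}\otimes_L(L\otimes_{\k}B^{\otimes p})
\]
is free over $\overline{S}$. By Lemma \ref{lem:vanish}(2), $\Ext^q_S(\mathcal{B}_p,N)=0$ for $q>0$. Now apply (F3).
\end{proof}

\section{Hochschild cohomology and adic completion}\label{section:main}

Let $A$ be a $\k$-algebra such that $A^{\e}$ is noetherian. Then its quotient $A$ is noetherian too. Given an ideal $\a\subseteq A$ and an $A^{\e}$-module $M$, let $I\subseteq A^{\e}$ be the ideal generated by $\a\otimes1$ and $1\otimes\a$, and set
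\[
\widehat{A}:=\Lambda_{\a}(A),\qquad\widehat{M}:=\Lambda_I(M).
\]
Each $M/I^tM$ is a module over $A/\a^t\otimes_{\k}A/\a^t$, which is a quotient of $\widehat{A}^{\e}$. This makes $\widehat{M}$ an $\widehat{A}^{\e}$-module, functorially in $M$; it is the module structure used in \cite{Sh1}. The kernels of the surjections $\widehat{M}\to M/I^tM$ form a complete $\a$-filtration of $\widehat{M}$, because their successive quotients $I^tM/I^{t+1}M$ are killed by $\a$.

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $A$ be a flat $\k$-algebra with $A^{\e}$ noetherian, let $\a\subseteq A$ be an ideal, and let $M$ be a finitely generated $A^{\e}$-module. For every $n\ge0$ there is an $\widehat{A}$-linear isomorphism, functorial in $M$,
\[
\Lambda_{\a}\bigl(\Ext^n_{A^{\e}}(A,M)\bigr)\cong\Ext^n_{\widehat{A}^{\e}}(\widehat{A},\widehat{M}).
\]
If $A$ is projective over $\k$ and the map $\k\to A/\a$ factors through a field, then there is also such an isomorphism
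\[
\Lambda_{\a}\bigl(\HH^n(A/\k,M)\bigr)\cong\HH^n(\widehat{A}/\k,\widehat{M}).
\]
\end{thm}

\begin{proof}
Put $E:=\Ext^n_{A^{\e}}(A,M)$. The ring $A^{\e}$ acts on $E$ through the multiplication map $A^{\e}\to A$, which sends $I$ onto $\a$. So $\Lambda_{\a}(E)=\Lambda_I(E)$.

Choose a resolution $P\to A$ by finitely generated free $A^{\e}$-modules. Then $\Hom_{A^{\e}}(P,M)$ is a complex of finitely generated $A^{\e}$-modules, and its termwise $I$-adic completion is $\Hom_{A^{\e}}(P,\widehat{M})$. The exactness in (F1) gives
\[
\Lambda_I(E)\cong H^n\Hom_{A^{\e}}(P,\widehat{M})=\Ext^n_{A^{\e}}(A,\widehat{M}).
\]
Again by (F1), $A\to\widehat{A}$ is flat and $A/\a\cong\widehat{A}/\a\widehat{A}$. Hence Theorem \ref{thm:base}(1), with $B=\widehat{A}$ and $N=\widehat{M}$, identifies the last module with $\Ext^n_{\widehat{A}^{\e}}(\widehat{A},\widehat{M})$. Every step is $\widehat{A}^{\e}$-linear and functorial in $M$, and the first isomorphism is proved.

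Under the additional hypotheses, $\HH^n(A/\k,M)\cong E$ by projectivity, while
\[
\HH^n(\widehat{A}/\k,\widehat{M})\cong\Ext^n_{\widehat{A}^{\e}}(\widehat{A},\widehat{M})
\]
by Theorem \ref{thm:base}(2). So the second isomorphism follows from the first.
\end{proof}

The second isomorphism applies in situations where $\k$ is not a field and $\a$ is not maximal, as the next example shows.

\begin{exa}
Let $\k=\mathbb{Z}$, $A=\mathbb{Z}[x_1,\dots,x_d]$ and $\a=pA$ for a prime number $p$. Then $\widehat{A}=\mathbb{Z}_p\langle x_1,\dots,x_d\rangle$ is the ring of restricted power series, and $\k\to A/\a$ factors through $\mathbb{F}_p$. The Koszul complex on the elements $x_i\otimes1-1\otimes x_i$ resolves $A$ over $A^{\e}$, and it gives $\HH^n(A/\mathbb{Z},A)\cong\bigwedge^n(A^d)$. By Theorem \ref{thm:main}, the classical Hochschild cohomology of $\widehat{A}$, with no continuity condition on the cochains, is
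\[
\HH^n(\widehat{A}/\mathbb{Z},\widehat{A})\cong{\textstyle\bigwedge^n}(\widehat{A}^{\,d}).
\]
\end{exa}

\begin{rem}
The noetherian hypothesis was used only to choose $P$ and to invoke (F1). The passage from $A^{\e}$ to $\widehat{A}^{\e}$, where the non-noetherian ring appears, is entirely contained in Theorem \ref{thm:base}.
\end{rem}

\begin{thebibliography}{Sh2}

\bibitem[AM]{AM} M. F. Atiyah and I. G. Macdonald, \emph{Introduction to commutative algebra}, Addison-Wesley, 1969.

\bibitem[BF]{BF} R.-O. Buchweitz and H. Flenner, \emph{Power series rings and projectivity}, Manuscripta Math. \textbf{119} (2006), 107--114.

\bibitem[ET]{ET} P. C. Eklof and J. Trlifaj, \emph{How to make Ext vanish}, Bull. London Math. Soc. \textbf{33} (2001), 41--51.

\bibitem[Ga]{Ga} Y. Gao, \emph{Solid categorical completion and Serre duality}, arXiv:2611.39426.

\bibitem[PW]{PW} L. Pol and J. Williamson, \emph{The homotopy theory of complete modules}, arXiv:2011.06989.

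\bibitem[Po1]{Po1} L. Positselski, \emph{Contraadjusted modules, contramodules, and reduced cotorsion modules}, arXiv:1605.03934.

\bibitem[Po2]{Po2} L. Positselski, \emph{Remarks on derived complete modules and complexes}, arXiv:2002.12331.

\bibitem[Po3]{Po3} L. Positselski, \emph{Contraherent cosheaves of contramodules on Noetherian formal schemes}, arXiv:2603.27732.

\bibitem[Sc]{Sc} P. Schenzel, \emph{A criterion for $I$-adic completeness}, arXiv:1312.3908.

\bibitem[Sh1]{Sh1} L. Shaul, \emph{Hochschild cohomology commutes with adic completion}, Algebra Number Theory \textbf{10} (2016), 1001--1029.

\bibitem[Sh2]{Sh2} L. Shaul, \emph{Completion and torsion over commutative DG rings}, arXiv:1605.07447.

\bibitem[We]{We} C. A. Weibel, \emph{An introduction to homological algebra}, Cambridge Studies in Advanced Mathematics 38, Cambridge University Press, 1994.

\bibitem[WG]{WG} C. A. Weibel and S. C. Geller, \emph{\'Etale descent for Hochschild and cyclic homology}, Comment. Math. Helv. \textbf{66} (1991), 368--388.

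\end{thebibliography}

\end{document}
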